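# Absence of magnetism under long-range antialigning forces: a short proof and a corrected hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup and Crawford showed that an antiferromagnetic coupling $|x-y|^{-s}$, with $d<s\le d+2$, destroys the magnetization of rotation-invariant spin systems on $\mathbb Z^d$. We give a one-page proof using a uniform twist, Jensen's inequality and the mean ergodic theorem. It covers every summable coupling $K\ge0$ with infinite second moment such that $K(z+v)/K(z)\to1$ as $|z|\to\infty$. The original proof uses a stronger form of this ratio condition, although the original statement omits it. We show separately that the statement is false without it.

## 1. Setting and results

Let $d\ge1$ and $n\ge2$. The spins $\sigma_x$, $x\in\mathbb Z^d$, lie in $\mathbb S^{n-1}$, which carries the uniform probability measure $\nu$. Write $(\tau_x\sigma)_z=\sigma_{x+z}$ and $\Lambda_N=[-N,N]^d\cap\mathbb Z^d$. Throughout:

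- $\Phi$ is a $C^2$ function of the spins in some box $\Lambda_r$, invariant under their simultaneous rotation by any element of $\mathrm{SO}(n)$.
- $K:\mathbb Z^d\to[0,\infty)$ is summable, with $K(0)=0$.
- $\lambda>0$ and $0\le\beta<\infty$.

The Hamiltonian is
$$
H_N(\sigma)=\sum_{x\in\Lambda_{N+r}}\Phi(\tau_x\sigma)+\lambda\sum_{(x,y):\,\{x,y\}\cap\Lambda_N\ne\emptyset}K(y-x)\,\sigma_x\cdot\sigma_y .
$$
A probability measure is *Gibbs* if, for every $N$, the conditional law of the spins in $\Lambda_N$ given the others has density proportional to $e^{-\beta H_N}$ with respect to $\nu^{\Lambda_N}$.

Fix a unit vector $\hat e$ and put $M_N=\sum_{x\in\Lambda_N}\hat e\cdot\sigma_x$. The pressure
$$
f(h)=\lim_{N\to\infty}|\Lambda_N|^{-1}\log\int e^{-\beta H_N+hM_N}\,d\nu^{\Lambda_N}
$$
exists, does not depend on the boundary condition, and is convex and even. The spontaneous magnetization is $m_\star=f'(0+)\ge0$.

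### Previous results

Van Enter [7] excluded magnetized states with clustering correlations for $K(z)=|z|^{-s}$, $d<s<d+2$. Biskup, Chayes and Kivelson [2] proved $m_\star=0$ for Ising spins when $d<s\le d+1$.

For continuous spins, the strongest result I know is due to Biskup and Crawford [1, Theorem 2.2 and Corollary 2.3], and I know of no other proof of it. They state conclusions (a)–(c) below under the hypothesis
$$
0<\liminf_{|z|\to\infty}|z|^sK(z)\le\limsup_{|z|\to\infty}|z|^sK(z)<\infty,\qquad d<s\le d+2. \tag{1}
$$

Their argument uses more than (1). The proof of their Lemma 5.1 asserts that $K(z')/K(z)$ is close to $1$ whenever $|z'-z|/|z|$ is small. This is true for $|z|^{-s}$ but does not follow from (1). We need only the following weaker property, which includes that $K(z)>0$ for large $|z|$:
$$
\lim_{|z|\to\infty}\frac{K(z+v)}{K(z)}=1\qquad\text{for each fixed }v\in\mathbb Z^d. \tag{2}
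$$

### What is new

**Theorem 1.** *Assume (2) and $\sum_z|z|^2K(z)=\infty$. Then:*

*(a) $\mathbb E_\mu\sigma_x=0$ for every $x$ and every translation-invariant Gibbs measure $\mu$.*

*(b) $m_\star=0$, and $f$ is differentiable at $0$ with $f'(0)=0$.*

*(c) Under every Gibbs measure, $|\Lambda_N|^{-1}\sum_{x\in\Lambda_N}\sigma_x\to0$ almost surely.*

Condition (1) implies $\sum|z|^2K(z)=\infty$. So Theorem 1 contains the theorem of [1], with the regularity its proof uses, for all $d,n,\Phi,\lambda,\beta$ and all $s\in(d,d+2]$. It also covers couplings such as $|z|^{-d-2}/\log(2+|z|)$. It thus gives a sufficient summability criterion of the kind asked for in [1, Remark 2.4(2)].

Condition (2) cannot simply be dropped, because the statement printed in [1] is false.

**Theorem 2.** *For $d=1$, $n=2$, $s=5/4$ and $\lambda=1$, there are $\Phi$ and $K$ as above, satisfying (1), such that for all large $\beta$ every ergodic Gibbs measure has $\mathbb E_\mu\sigma_0\ne0$.*

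Section 2 is the entire proof of Theorem 1. Section 3 records two cases in which (1) suffices. Section 4 proves Theorem 2 and is not needed for Theorem 1.

### Comparison and credit

The proof in [1] rotates a box by $\pi$ and interpolates across a shell. It requires three length scales, two-sided estimates of lattice sums in four ranges of $s$, a block approximation and a tail bound for the energy defect.

We twist the whole lattice at a constant rate and compare energies per site. There is one parameter and no case distinction, and Fatou's lemma replaces the lattice-sum estimates.

Adding two opposite rotations is the device of Pfister and Fröhlich–Pfister [6, 8], also used in [1, 7]. Testing a magnetized state variationally against slow rotations is van Enter's idea. The use of the ergodic theorem in place of clustering comes from [1, 2].

## 2. Proof of Theorem 1

Define the energy per site
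$$
U(\sigma)=\Phi(\sigma)+\lambda\sum_zK(z)\,\sigma_0\cdot\sigma_z .
$$
Uniformly over configurations $\sigma,\sigma'$ that agree on $\Lambda_N$,
$$
H_N(\sigma')=\sum_{x\in\Lambda_N}U(\tau_x\sigma)+o(|\Lambda_N|). \tag{3}
$$
Indeed, the terms supported in $\Lambda_N$ are the same on both sides. The others total at most $O(N^{d-1})+3\lambda\sum_zK(z)|\Lambda_N\setminus(\Lambda_N+z)|$, which is $o(|\Lambda_N|)$ by dominated convergence.

Let $\mu$ be a translation-invariant Gibbs measure, with expectation $\mathbb E$. Part (a) is trivial for $\beta=0$, so let $\beta>0$. Relabel the lattice axes so that $\sum_zz_1^2K(z)=\infty$.

Fix any two-dimensional subspace of $\mathbb R^n$. Let $P$ be the orthogonal projection onto it, and let $R^\theta$ be the rotation by $\theta$ in it. Put
$$
G(z)=\mathbb E[P\sigma_0\cdot P\sigma_z],\qquad w_t(z)=K(z)\sin^2(tz_1).
$$

**Step 1: A twist cannot lower the energy.** Let $(T_t\sigma)_x=R^{2tx_1}\sigma_x$. Let $T_{t,N}$ act as $T_t$ in $\Lambda_N$ and as the identity outside. Since $T_{t,N}$ preserves $\nu^{\Lambda_N}$, the Gibbs property gives
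$$
\mathbb E\,e^{-\beta(H_N\circ T_{t,N}-H_N)}=1 .
$$
By Jensen's inequality, $\mathbb E[H_N\circ T_{t,N}]\ge\mathbb E H_N$. Rotation invariance gives $U(\tau_xT_t\sigma)=U(T_t\tau_x\sigma)$. Dividing by $|\Lambda_N|$ and using (3), we therefore get
$$
\mathbb E[U\circ T_t]\ge\mathbb E U .
$$

Add this inequality for $t$ and $-t$. We have $R^{2\theta}+R^{-2\theta}-2I=-4\sin^2(\theta)P$. Since $\Phi$ is $C^2$ on a compact manifold, we also have $\Phi\circ T_t+\Phi\circ T_{-t}-2\Phi\le Ct^2$. Hence
$$
4\lambda\sum_zw_t(z)G(z)\le Ct^2. \tag{4}
$$

**Step 2: The weights are large and almost translation invariant.** Let $W_t=\sum_zw_t(z)$ and $p_t=w_t/W_t$. By Fatou's lemma,
$$
\liminf_{t\to0}W_t/t^2\ge\sum_zz_1^2K(z)=\infty. \tag{5}
$$

Fix $v\in\mathbb Z^d$ and $\varepsilon>0$. By (2), $|K(z+v)-K(z)|\le\varepsilon K(z+v)$ for all but finitely many $z$. Also,
$$
|\sin^2(a+b)-\sin^2a|\le2|b\sin a|+b^2\le\varepsilon\sin^2a+(1+\varepsilon^{-1})b^2 .
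$$
Changing the two factors of $w_t$ one at a time, we find that for all but those finitely many $z$,
$$
|w_t(z+v)-w_t(z)|\le\varepsilon w_t(z+v)+\varepsilon w_t(z)+(1+\varepsilon^{-1})t^2v_1^2K(z).
$$
For each exceptional $z$ the left side is $O(t^2)$. Its sum over all $z$ is thus at most $2\varepsilon W_t+O(t^2)$. By (5), and since $\varepsilon$ is arbitrary,
$$
\lim_{t\to0}\sum_z|p_t(z+v)-p_t(z)|=0. \tag{6}
$$

**Step 3: Averaging.** By the mean ergodic theorem, $A_k=|\Lambda_k|^{-1}\sum_{v\in\Lambda_k}P\sigma_v$ converges in $L^2(\mu)$ to $A$, the conditional expectation of $P\sigma_0$ given the translation-invariant events. So, for every $z$, the average
$$
G_k(z):=|\Lambda_k|^{-1}\sum_{v\in\Lambda_k}G(z+v)=\mathbb E[P\sigma_0\cdot(A_k\circ\tau_z)]
$$
is within $\|A_k-A\|_2$ of $\mathbb E[P\sigma_0\cdot A]=\mathbb E|A|^2$.

For fixed $k$, (6) and $|G|\le1$ give $\sum_zp_t(z)(G(z)-G_k(z))\to0$ as $t\to0$. Letting $k\to\infty$ afterwards, we obtain
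$$
\mathbb E|A|^2=\lim_{t\to0}\sum_zp_t(z)G(z)\le\lim_{t\to0}\frac{Ct^2}{4\lambda W_t}=0,
$$
by (4) and (5). Thus $P\,\mathbb E\sigma_0=\mathbb EA=0$. The plane was arbitrary, so (a) follows.

**Parts (b) and (c).** These are standard consequences. For any Gibbs measure $\mu_h$ with weight $e^{-\beta H_N+hM_N}$, the Gibbs property and (3) give
$$
|\Lambda_N|^{-1}\log\mathbb E_{\mu_h}e^{aM_N}\to f(h+a)-f(h). \tag{7}
$$

For $h>0$ choose $\mu_h$ translation invariant, which is possible by compactness and averaging. Jensen's inequality in (7), with $a=-h$, gives
$$
\mathbb E_{\mu_h}[\hat e\cdot\sigma_0]\ge\frac{f(h)-f(0)}h\ge m_\star .
$$
The conditional densities are continuous in $(h,\sigma)$. So any weak limit point of $\mu_h$ as $h\downarrow0$ is a translation-invariant Gibbs measure at zero field. By (a), $m_\star=0$. Since $f$ is even, (b) follows.

Now take $h=0$ in (7) and fix $\varepsilon>0$. By (b), $f(a)-f(0)<\varepsilon a$ for small $a>0$. By Markov's inequality, the probability that $M_N>\varepsilon|\Lambda_N|$ is exponentially small in $|\Lambda_N|$. Applying Borel–Cantelli, with $\hat e$ equal to each coordinate vector and its negative, gives (c). ∎

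## 3. Two cases in which (1) suffices

**The case $d=1$, $s>2$.** This is the only case in which the proof of the main theorem in [1] avoids (2). There it quotes the uniqueness theorem of [3].

One can also argue directly. Since $\sum|z|K(z)<\infty$, applying a fixed rotation $R$ to all spins in $\Lambda_N$ changes $H_N$ by an amount bounded uniformly in $N$. Hence $\mu\circ R\le C\mu$, which for ergodic $\mu$ forces $\mu\circ R=\mu$. Ergodic decomposition gives (a), and (b) and (c) follow as above.

**Weakly mixing states.** Assume (1), and suppose that $\mu$ is a translation-invariant Gibbs measure with $\mu\otimes\mu$ ergodic. Then $m=\mathbb E\sigma_0$ vanishes.

Indeed, (4) and (5) do not use (2). For small $t$ we have $p_t\le Cp_t^0$, where $p_t^0$ is built from the coupling $|z|^{-s}$ and so satisfies (6). Apply the averaging argument of Step 3 to $P(\sigma_0-m)\otimes P(\sigma_0'-m)$ under $\mu\otimes\mu$. It gives $\sum p_t^0\,(G-|Pm|^2)^2\to0$. Hence $\sum p_tG\to|Pm|^2$, and (4) and (5) force $Pm=0$.

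## 4. Proof of Theorem 2

We construct a model with a magnetized ground state of period six, and show that its order survives at low temperature.

### The model

View the spins as unit complex numbers, and let $s=5/4$. Define
$$
S_x=\sigma_x+\dots+\sigma_{x+5},\qquad \psi_x=\bigl|S_x-\tfrac16\sigma_x\bar\sigma_{x+1}\sigma_{x+2}\bigr|^2,\qquad b(a)=(6-|a|)_+-\mathbf 1_{a=0}.
$$
With $\zeta(s)=\sum_{j\ge1}j^{-s}$, set
$$
\Phi=\zeta(s)\bigl(2-2|S_0|^2+18\psi_0\bigr),\qquad K(z)=\sum_{j\ne0}|j|^{-s}\,b(z-6j).
$$
Then $\Phi$ is a rotation-invariant polynomial. The coupling $K$ is even and nonnegative, with $K(0)=0$ and
$$
K(z)\sim(6-\mathbf 1_{6\mid z})\,|z/6|^{-s}.
$$
So (1) holds and (2) fails.

Put
$$
V_{x,y}=|\sigma_x-\sigma_y|^2-|S_x-S_y|^2+9\psi_x+9\psi_y .
$$
Expanding the squares shows that, under any translation-invariant probability measure,
$$
\mathbb EU=\sum_{j\ge1}j^{-s}D(j),\qquad\text{where }D(j)=\mathbb EV_{0,6j}. \tag{8}
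$$

From now on $\beta\ge1$ and $\mu$ is an ergodic Gibbs measure. Such measures exist, being the extreme points of the nonempty compact convex set of translation-invariant Gibbs measures. Write $m=\mathbb E\sigma_0$, and let $\|\cdot\|$ be the $L^2(\mu)$ norm. All constants are independent of $\beta$ and $\mu$. In particular $|D|\le C$.

We use the Gibbs variational principle for absolutely summable interactions [5, Theorems 15.12 and 15.39] in the following form. If $I_N\ge0$ is the relative entropy of the law of $(\sigma_1,\dots,\sigma_N)$ with respect to $\nu^N$, then
$$
\sup_N I_N/N=-f(0)-\beta\,\mathbb EU. \tag{9}
$$

### Step 1: Reduction to the mean of $D$

Let $\delta^2=\mathbb E\psi_0$, with $\delta\ge0$. Changing the three factors of $\sigma_0\bar\sigma_1\sigma_2$ one at a time gives
$$
\|S_0-S_{6j}\|\le2\delta+\tfrac12\|\sigma_0-\sigma_{6j}\|.
$$
Thus $2\|S_0-S_{6j}\|^2\le16\delta^2+\|\sigma_0-\sigma_{6j}\|^2$, and so
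$$
D(j)\ge\|S_0-S_{6j}\|^2+2\delta^2\ge0. \tag{10}
$$

The Cesàro mean $\bar D$ of $D$ exists, by the mean ergodic theorem for $\tau_6$. Ergodicity gives $J^{-1}\sum_{j=1}^JS_{6j}\to6m$ in $L^2$. Also $\|S_0\|+\delta\ge1/6$. Averaging (10) therefore yields
$$
\bar D\ge2\|S_0\|^2+2\delta^2-72|m|^2\ge\tfrac1{36}-72|m|^2. \tag{11}
$$
It suffices to prove that $\bar D\to0$ as $\beta\to\infty$, uniformly in $\mu$.

### Step 2: Each $D(j)$ tends to zero

Let $\sigma^*$ be the 6-periodic configuration with angles $(0,\theta,\theta,0,-\theta,-\theta)$, where $2+4\cos\theta=1/6$. In this configuration $S_x=1/6$ and $\sigma_x\bar\sigma_{x+1}\sigma_{x+2}=1$ for all $x$. So every $V_{x,x+6j}$ vanishes. By (8), applied to the uniform measure on its translates, $\sigma^*$ has zero energy per site.

Restrict the partition function to configurations whose spins are all within angle $1/\beta$ of those of $\sigma^*$. Since $U$ is Lipschitz in the supremum distance, this gives $f(0)\ge-C-\log\beta$. By (8), (9) and (10),
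$$
0\le D(j)\le j^s\,\frac{C+\log\beta}{\beta}. \tag{12}
$$

### Step 3: Comparison with a periodic system

Let $N=6L$ with $L\ge2$. For $\omega\in(\mathbb S^1)^N$, with periodic extension $\tilde\omega$, put
$$
H^{\rm per}(\omega)=\sum_{x=1}^NU(\tau_x\tilde\omega)=\sum_{x=1}^N\sum_{j\ge1}j^{-s}V_{x,x+6j}(\tilde\omega).
$$
The second equality is (8) for the uniform measure on the translates of $\tilde\omega$. We claim that
$$
\log\int e^{-\beta H^{\rm per}}d\nu^N\le Nf(0)+C\beta\sqrt L\log L. \tag{13}
$$

The proof is a pigeonhole argument in the spirit of Dyson [4]. Consider the partial sums $\sum_{k=0}^{i-1}\omega_{a+6k}$, for $1\le a\le6$ and $1\le i\le L$. The *type* of $\omega$ records the integer parts of their real and imaginary parts, for those $i$ divisible by $\lceil\sqrt L\rceil$. There are at most $(2L+1)^{12\sqrt L}$ types. If two blocks have the same type, all their corresponding partial sums differ by at most $C\sqrt L$.

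Partition $\mathbb Z$ into translates of $\{1,\dots,N\}$, and suppose that $\sigma$ has the same type $\mathcal T$ on every block. Let $\omega$ be its restriction to a block $B$. We have $|K(z+6)-K(z)|\le Cz^{-s-1}$ for $z\ge1$. For $x\in B$ and any other block $B'$, summation by parts in each residue class modulo 6 therefore gives
$$
\Bigl|\sum_{y\in B'}K(y-x)(\sigma_y-\tilde\omega_y)\Bigr|\le C\sqrt L\,\operatorname{dist}(x,B')^{-s}.
$$
Now $\sum_{x\in B}\sum_{B'\ne B}\operatorname{dist}(x,B')^{-s}=2\zeta(s)$, and only five of the terms $\Phi\circ\tau_x$, $x\in B$, reach outside $B$. Hence
$$
\sum_{x\in B}U(\tau_x\sigma)\le H^{\rm per}(\omega)+C\sqrt L .
$$
Restricting the partition function of a long interval to such configurations, and using (3), gives
$$
Nf(0)\ge\log\int_{\mathcal T}e^{-\beta H^{\rm per}}d\nu^N-C\beta\sqrt L .
$$
Choosing the type with the largest integral proves (13).

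Now take $\omega=(\sigma_1,\dots,\sigma_N)$ under $\mu$. By Jensen's inequality, the left side of (13) is at least $-\beta\,\mathbb EH^{\rm per}-I_N$. Combining this with (9),
$$
\mathbb EU\le N^{-1}\mathbb EH^{\rm per}+CL^{-1/2}\log L. \tag{14}
$$

To evaluate the right side, let $j\equiv k\pmod L$ with $0\le k<L$. Then $\mathbb EV_{x,x+6j}(\tilde\omega)$ equals $D(k)$ for $x\le N-6k$ and $D(L-k)$ for $x>N-6k$. There are at most ten exceptional $x$, for which one of the two six-site windows crosses the end of a period. The terms with $k=0$ have total weight $O(L^{-s})$. Collecting coefficients,
$$
N^{-1}\mathbb EH^{\rm per}=\sum_{k=1}^{L-1}\Bigl(1-\frac kL\Bigr)D(k)\sum_{q\in\mathbb Z}|k+qL|^{-s}+O(1/L).
$$
Insert this and (8) into (14), and multiply by $L^{1/4}$. The result is
$$
\frac1L\sum_{k\ge1}g(k/L)D(k)\le CL^{-1/4}\log L, \tag{15}
$$
where
$$
g(u)=\begin{cases}u^{-1/4}-(1-u)\sum_{q\ne0}|u+q|^{-5/4},&0<u<1,\\[2pt] u^{-5/4},&u\ge1.\end{cases}
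$$

### Step 4: Integration over scales

We first replace the sum in (15) by an integral. Set $D(t)=D(\lceil t\rceil)$ for real $t>0$. For real $\ell\ge10$, put $L=\lfloor\ell\rfloor$ and $u'=\lceil\ell u\rceil/L$, so that $0\le u'-u\le(1+u)/L$. Then
$$
\int_0^\infty|g(u)-g(u')|\,du\le CL^{-3/4}.
$$
Indeed, the points within $4/L$ of $0$ or $1$ contribute $O(L^{-3/4})$, because the singularities of $g$ have order $1/4$ and $|g(u')|\le CL^{1/4}$. Elsewhere use the mean value theorem, with $|g'(u)|\le C\min(u,1-u)^{-5/4}$ for $u<1$ and $|g'(u)|\le Cu^{-9/4}$ for $u>1$.

Since $\int_0^\infty g(u')D(\ell u)\,du=\ell^{-1}\sum_kg(k/L)D(k)$, inequality (15) gives
$$
\int_0^\infty g(u)D(\ell u)\,du\le C\ell^{-1/5}. \tag{16}
$$

Next, substitute $v=|u+q|$ and write $\{v\}$ for the fractional part:
$$
\int_0^1(1-u)\sum_{q\ne0}|u+q|^{-s}du=\int_1^\infty(1-\{v\})v^{-s}dv+\int_0^\infty\{v\}v^{-s}dv=\int_0^\infty\min(v,1)\,v^{-s}dv.
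$$
This says that $\int_0^\infty g=0$. Hence $\Gamma(u)=\int_u^\infty g$ satisfies $|\Gamma(u)|\le C\min(u^{3/4},u^{-1/4})$, and $\Gamma(u)/u$ is integrable. Integration by parts gives
$$
\kappa:=\int_0^\infty\Gamma(u)\frac{du}u=\int_0^\infty g(u)\log u\,du\ge\int_0^\infty\min(u,1)\,u^{-5/4}\log u\,du=16-\frac{16}9>0.
$$
The inequality holds because the subtracted term in $g$ is supported where $\log u<0$.

Define
$$
F(\ell)=\int_0^\infty\Gamma(u)D(\ell u)\frac{du}u=\int_0^\infty\Gamma(t/\ell)D(t)\frac{dt}t .
$$
By Fubini's theorem and (16), for $\ell_1>\ell_0\ge10$,
$$
F(\ell_1)-F(\ell_0)=\int_{\ell_0}^{\ell_1}\frac{d\ell}\ell\int_0^\infty g(u)D(\ell u)\,du\le C\ell_0^{-1/5}.
$$

For every $\varphi\in L^1(0,\infty)$ we have $\int\varphi(u)D(\ell u)\,du\to\bar D\int\varphi$ as $\ell\to\infty$. For indicators of intervals this is Cesàro convergence, and the general case follows by density because $D$ is bounded. Thus $F(\ell_1)\to\kappa\bar D$, and
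$$
0\le\kappa\bar D\le F(\ell_0)+C\ell_0^{-1/5}.
$$

For fixed $\ell_0$, (12) and dominated convergence give $F(\ell_0)\to0$ as $\beta\to\infty$, uniformly in $\mu$. Since $\ell_0$ is arbitrary, $\bar D\to0$ uniformly in $\mu$. By (11), $m\ne0$ for all large $\beta$. ∎
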